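\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{mdframed}
\usepackage{xspace}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}

\newcommand{\rdd}{\ensuremath{\rho}-\textsc{GraphDD}\xspace}
\newcommand{\setcover}{\textsc{SetCover}\xspace}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calF}{\mathcal{F}}

\title{On the Hardness of Deleting Vertices to Reduce Density: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
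In $\rho$-Graph Density Deletion (\rdd), one seeks a cheapest set of vertices whose removal leaves no subgraph of density greater than $\rho$. Chandrasekaran, Chekuri, and Kulkarni proved that, unless $P=NP$, this problem has no $o(\log n)$-approximation for any fixed integer $\rho\ge 2$. We give a simpler proof. Its only gadget is a path whose vertices all have degree $\rho+1$, and its analysis consists of one minimum degree argument and one edge count. The proof uses no orientations, treats all integers $\rho\ge 2$ at once, and directly produces simple graphs with unit costs. With a separate refinement of the gadget, we extend the hardness to every fixed real $\rho>1$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}\label{sec:intro}
The \emph{density} of a graph $G=(V,E)$ is $\lambda^*_G:=\max_{\emptyset\ne W\subseteq V}|E(W)|/|W|$, where $E(W)$ denotes the edges induced by $W$; a graph without vertices has density $0$. The density can be computed in polynomial time. This paper concerns the harder task of lowering it by deleting vertices.

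\begin{definition}[\rdd] Each constant $\rho\ge 0$ gives rise to the following problem.
\begin{mdframed}
\begin{tabular}{l l}
\emph{\textbf{Input}:} & A graph $G=(V,E)$ on $n$ vertices, with costs $c:V\to\mathbb{R}_{\ge 0}$ \\[1mm]
\emph{\textbf{Goal}:} & Minimize $\sum_{u\in X}c_u$ over all $X\subseteq V$ with $\lambda^*_{G-X}\le\rho$.
\end{tabular}
\end{mdframed}
\end{definition}

\paragraph{Motivations and Connections.}
Bazgan, Nichterlein, and Vazquez Alferez \cite{BNV24} introduced the problem in this form. The cases $\rho=0$ and $\rho=1$ are vertex cover and pseudoforest deletion, and both have $2$-approximations \cite{Fujito99}. The main theorem of Chandrasekaran, Chekuri, and Kulkarni \cite[Theorem 1.3]{CCK25} is that the achievable factor jumps to $\Omega(\log n)$ for every integer $\rho\ge 2$. For integer $\rho$, a graph has density at most $\rho$ exactly when it has an orientation with all indegrees at most $\rho$ \cite{Hakimi65}. Hence, as noted in \cite{RBHN26}, the hardness also follows from earlier work of Hanaka, Katsikarelis, Lampis, Otachi, and Sikora on orientable deletion \cite[Theorem 8 and Corollary 9]{HKLOS20}.

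These two proofs share a plan. They start from a covering problem, represent each element by a binary tree whose leaves are the sets containing it, and then take four steps.
\begin{enumerate}
\item Extra structure uses up the capacity of the leaves and part of that of the roots: self-loops in \cite{CCK25}, and copies of $K_{2\rho+1}$ in \cite{HKLOS20}.
\item Deletions inside gadgets are excluded, by infinite costs in \cite{CCK25} and by exchange arguments in \cite{HKLOS20}.
\item Given a cover, an orientation of the remaining graph is constructed and its indegrees are checked. The link between orientations and density then certifies feasibility.
\item The construction for $\rho=2$ is lifted to larger $\rho$.
\end{enumerate}
For non-integer targets, the authors of \cite{CCK25} report that their reduction can be adapted to all $\rho\ge 3$, and they pose the second half of the following question.

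\begin{question}\label{q:main}
Can the hardness of \rdd be proved without these four steps? Does it hold for every constant $\rho>1$?
\end{question}

\subsection{Results}
Both parts of Question~\ref{q:main} have a positive answer.

\subsubsection{Integer Target Densities}
Our main contribution is a short proof of the theorem of \cite{CCK25}, in the following form.

\begin{restatable}{theorem}{thmInteger}\label{thm:integer}
Let $\rho\ge 2$ be an integer. Unless $P=NP$, \rdd has no polynomial-time $o(\log n)$-approximation, even on simple graphs with unit costs.
\end{restatable}

We also reduce from \setcover, but we represent an element by many copies of a path whose vertices all have degree $\rho+1$. The copies make steps 1 and 2 unnecessary, and the degree condition makes steps 3 and 4 unnecessary. The only outside result that we use is the hardness of \setcover. Our graph is polynomially larger than the earlier ones, which affects only the constant hidden in $\Omega(\log n)$.

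The individual ingredients have precedents. Gadgets that unravel through low-degree vertices after one deletion are familiar from hardness proofs for degeneracy editing, by Mathieson \cite{Mathieson10} and, from \setcover, by Demaine et al.\ \cite[Section 6.1]{DGK19}. Copying a gadget to protect it from deletion is standard. Weighing the surplus edges of many gadgets against an independent set that they share also appears in \cite{MPP26}, where the target density is part of the input. Our point is that a single path both unravels and has a surplus edge, so that nothing else is needed.

\subsubsection{Real Target Densities}
Replacing the path by a cycle with evenly spread edges to the sets gives the following extension.

\begin{restatable}{theorem}{thmReal}\label{thm:real}
Let $\rho>1$ be a real number. Unless $P=NP$, \rdd has no polynomial-time $o(\log n)$-approximation, even on simple graphs with unit costs.
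\end{restatable}

The idea of spreading extra edges evenly around a cycle comes from constructions of balanced graphs, such as that of Ruci\'nski and Vince \cite{RV86}.

\paragraph{Organization.}
Section~\ref{sec:prelim} records a one-line observation, and Section~\ref{sec:integer} proves Theorem~\ref{thm:integer}. Section~\ref{sec:real} proves Theorem~\ref{thm:real} and is not needed for integer targets.

\subsection{Preliminaries: Minimal Dense Sets}\label{sec:prelim}
Call a vertex set $W$ \emph{dense} if $|E(W)|>\rho|W|$. Thus $X$ is feasible for \rdd if and only if it meets every dense set. The following fact is folklore (see, e.g., \cite{BNV24}).

\begin{observation}\label{obs:min}
If $W$ is an inclusion-wise minimal dense set in a simple graph, then each vertex of $W$ has more than $\rho$ neighbors in $W$.
\end{observation}
\begin{proof}
If $u\in W$ has at most $\rho$ neighbors in $W$, then $|E(W-u)|\ge|E(W)|-\rho>\rho|W-u|$.
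\end{proof}

\section{Approximation Hardness}\label{sec:integer}
This section proves Theorem~\ref{thm:integer}. Our starting point is the unweighted set cover problem.

\begin{definition}[\setcover] A \emph{cover} of $\calU$ is a family of sets whose union is $\calU$.
\begin{mdframed}
\begin{tabular}{l l}
\emph{\textbf{Input}:} & A finite non-empty universe $\calU$ and a cover $\calS$ of $\calU$ \\[1mm]
\emph{\textbf{Goal}:} & Find a cover $\calF\subseteq\calS$ with as few sets as possible.
\end{tabular}
\end{mdframed}
\end{definition}

\begin{theorem}[\cite{RS97,DS14}]\label{thm:setcover}
Unless $P=NP$, \setcover has no polynomial-time $o(\log s)$-approximation, where $s:=|\calU|+|\calS|$.
\end{theorem}

\paragraph{Warmup.}
A vertex of degree exactly $\rho+1$ has two useful features. It brings one edge more than the $\rho$ edges that a vertex is allowed, and a minimal dense set can contain it only together with all of its neighbors. A path of such vertices has the same two features. When $\rho\ge 2$, the path can also have as many neighbors as we like, so it can represent an element of any frequency.

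\thmInteger*
\begin{proof}
Let $(\calU,\calS)$ be a \setcover instance. List every set $\rho$ times, so that each element lies in at least $\rho$ sets; this does not change the optimum. Let $m:=|\calS|$, counting copies. We build a simple graph $G$ with unit costs.
\begin{enumerate}
\item \emph{Sets:} Each $S\in\calS$ is a vertex. These vertices are pairwise non-adjacent.
\item \emph{Elements:} Let $S_1,\dots,S_f$ be the sets containing an element $e$, so $\rho\le f\le m$. An \emph{$e$-path} is a path $u_1\cdots u_f$ on new vertices, where each $u_i$ is joined to $S_i$ and then to further sets among $S_1,\dots,S_f$ until its degree is exactly $\rho+1$. This is possible because $\rho+1\ge 3$ and $f\ge\rho$. For each $e\in\calU$, add $(\rho+1)m$ disjoint $e$-paths.
\end{enumerate}

\begin{claim}\label{claim:complete}
Every cover $\calF\subseteq\calS$ is a feasible solution for $G$.
\end{claim}
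\begin{proof}
Let $W$ be a minimal dense set. It induces an edge, so it contains a vertex of an $e$-path for some $e$. Path vertices have degree $\rho+1$, so by Observation~\ref{obs:min}, whenever $W$ contains one of them it contains all of its neighbors. Hence $W$ contains the whole path and every set containing $e$. One of these sets is in $\calF$. Thus $\calF$ meets every minimal dense set, and so every dense set.
\end{proof}

\begin{claim}\label{claim:sound}
If $X$ is a feasible solution for $G$ and $|X|<m$, then $X\cap\calS$ is a cover.
\end{claim}
\begin{proof}
Suppose that $X$ contains none of the $f$ sets containing some element $e$. Let $W$ consist of these sets and the $t>\rho m$ many $e$-paths that avoid $X$. Each $e$-path is incident to $(\rho+1)f-(f-1)=\rho f+1$ edges, so
\[
|E(W)|-\rho|W|=t(\rho f+1)-\rho(tf+f)=t-\rho f>0.
\]
Thus $W$ is a dense set that avoids $X$, a contradiction.
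\end{proof}

Given a feasible solution $X$, output $X\cap\calS$ if it is a cover, and $\calS$ otherwise. By Claim~\ref{claim:sound}, the output has at most $|X|$ sets. By Claim~\ref{claim:complete}, the optimum for $G$ is at most that for $(\calU,\calS)$. So the approximation factor is preserved. Since $m+|\calU|\le n\le m+(\rho+1)m^2|\calU|$, a factor of $o(\log n)$ would contradict Theorem~\ref{thm:setcover}.
\end{proof}

\begin{remark}
The proof of Claim~\ref{claim:complete} shows that $G-\calF$ has no non-empty subgraph of minimum degree greater than $\rho$, i.e., it is $\rho$-degenerate. The same hardness therefore holds for vertex deletion to any class that contains all $\rho$-degenerate graphs and only graphs of density at most $\rho$. Examples are arboricity at most $\rho$ and degeneracy at most $\rho$; the latter case is due to \cite{DGK19}.
\end{remark}

\section{Approximation Hardness for Real Target Densities}\label{sec:real}
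For non-integer $\rho$, we use a cycle that has $\beta$ incident edges per vertex, where $\beta$ is a fraction slightly above $\rho$. Every proper piece of the gadget will have a smaller ratio of edges to vertices, and hence a ratio no larger than the fraction $\sigma$ that precedes $\beta$. We keep $\beta$ away from $\rho$ by an inverse polynomial, so that polynomially many copies suffice even for irrational $\rho$.

\thmReal*
\begin{proof}
Fix the integer $r:=\lceil\rho\rceil$ and an integer $a\ge 3$ with $a(\rho-1)\ge 1$. Given a \setcover instance $(\calU,\calS)$, list every set $r$ times, and then put
\[
m:=|\calS|,\qquad N:=2am,\qquad n_0:=m+|\calU|\,N(m+rmN).
\]
Among the fractions with denominator at most $N$, let $\sigma<\beta$ be the two consecutive ones with
\[
\sigma\le\rho+1/n_0<\beta .
\]
Integers are such fractions, so $1\le\sigma<\beta\le r+1$. Let $L$ be the largest multiple of the denominator of $\beta$ that is at most $N$. Then $\beta L$ is an integer and $am<L\le N$. Finally, put
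\[
K:=m+\left\lfloor\frac{\rho m}{(\beta-\rho)L}\right\rfloor\le m+rmn_0 .
\]
We build a graph $G$ with unit costs.
\begin{enumerate}
\item \emph{Sets:} The members of $\calS$ again form an independent set.
\item \emph{Elements:} Let $S_1,\dots,S_f$ be the sets containing $e$, so $r\le f\le m$. An \emph{$e$-cycle} is a cycle $u_1\cdots u_L$ on new vertices, where $u_i$ has $\lfloor\beta i\rfloor-\lfloor\beta(i-1)\rfloor-1$ further edges, called \emph{legs}. List the legs in order of $i$ and attach them to $S_1,\dots,S_f,S_1,\dots$ in turn. For each $e\in\calU$, add $K$ disjoint $e$-cycles.
\end{enumerate}
Each $u_i$ has between $0$ and $r\le f$ legs, so $G$ is simple. An $e$-cycle has $(\beta-1)L\ge m\ge f$ legs, so it is adjacent to every set containing $e$. It is incident to $\beta L$ edges in total.

The number of vertices $n=m+|\calU|KL$ satisfies
\begin{equation}\label{eq:slack}
\max\{\sigma-\rho,0\}\cdot n\le 1 .
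\end{equation}
Indeed, suppose that $\sigma>\rho$. Then $(\beta-\rho)L>\beta L-\sigma L\ge 1/N$, because $\beta L-\sigma L$ is a positive fraction with denominator at most $N$. Hence $K\le m+rmN$ and $n\le n_0$, while $\sigma-\rho\le 1/n_0$.

\begin{claim}\label{claim:complete-real}
Every cover $\calF\subseteq\calS$ is a feasible solution for $G$.
\end{claim}
\begin{proof}
Let $W$ be a vertex set that avoids $\calF$. If $W\cap\calS=\emptyset$, then $G[W]$ has maximum degree at most $2$, so $|E(W)|\le|W|\le\rho|W|$. Assume from now on that $W\cap\calS\ne\emptyset$.

Consider a component of $G[W-\calS]$, with $\ell$ vertices. We show that it is incident to fewer than $\beta\ell$ edges of $E(W)$. If it is a whole cycle, this holds because one of its legs ends in $\calF$. Otherwise it is a path $u_{j+1}\cdots u_{j+\ell}$, with indices modulo $L$. The formula for the number of legs has period $L$, since $\beta L$ is an integer. So the path edges and the legs together number
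\[
(\ell-1)+\bigl(\lfloor\beta(j+\ell)\rfloor-\lfloor\beta j\rfloor-\ell\bigr)<\beta\ell .
\]
Since $\ell\le N$, an integer smaller than $\beta\ell$ is at most $\sigma\ell$. Every edge of $E(W)$ is incident to some component, so summing over the components and using \eqref{eq:slack} gives
\[
|E(W)|\le\sigma|W-\calS|\le\sigma|W|-1\le\rho|W|. \qedhere
\]
\end{proof}

\begin{claim}\label{claim:sound-real}
If $X$ is a feasible solution for $G$ and $|X|<m$, then $X\cap\calS$ is a cover.
\end{claim}
\begin{proof}
Suppose that $X$ contains none of the $f$ sets containing some element $e$. Let $W$ consist of these sets and the $t$ many $e$-cycles that avoid $X$. Then $t\ge K-m+1>\rho m/((\beta-\rho)L)$, so $|E(W)|-\rho|W|=t(\beta-\rho)L-\rho f>0$. This contradicts the feasibility of $X$.
\end{proof}

As in Section~\ref{sec:integer}, the two claims turn an $\alpha$-approximate solution for $G$ into an $\alpha$-approximate cover, and $n$ lies between $m+|\calU|$ and a polynomial in $m+|\calU|$.

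It remains to construct $G$ without computing with the real number $\rho$. The graph is determined by the three integers $L$, $\beta L$, and $K$, which satisfy $am<L\le N$, $L+m\le\beta L\le(r+1)L$, and $m\le K\le m+rmn_0$. We run the assumed approximation algorithm on the graphs of all these polynomially many triples, convert each answer into a cover as before, and return the smallest cover. One of the graphs is $G$, so a factor of $o(\log n)$ would contradict Theorem~\ref{thm:setcover}.
\end{proof}

\section{Conclusion}
The logarithmic hardness of \rdd for integers $\rho\ge 2$ follows from two properties of a path whose vertices have degree $\rho+1$: it has one surplus edge, and a minimal dense set that meets it contains all of its neighbors. The gadget also indicates why $\rho=1$ is different, since the inner vertices of the path then have no edge to spare. For every real $\rho>1$, a long enough cycle has edges to spare, and the hardness returns. We have not tried to optimize the constant in front of $\log n$, and it would be interesting to know how the best constant depends on $\rho$.

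\end{document}
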